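\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
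\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\smax}{smax}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Sparse Convex Optimization: \\ Accelerated Rates with Randomized Sparse Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a convex composite problem whose solutions have at most $s$ nonzero entries, or rank at most $s$. Let $\kappa=\beta_1s/\alpha_2$, where $\beta_1$ is the $\ell_1$-smoothness constant and $\alpha_2$ is the $\ell_2$-quadratic growth constant. The best known method with sparse updates needs $O(\kappa\log\frac1\epsilon)$ iterations. We give a randomized single-loop method with $2s$-sparse updates that needs only $O\big((\kappa/s+\sqrt{\kappa\log(n/s)})\log\frac1\epsilon\big)$ iterations, for all the symmetric regularizers treated in that earlier work. In particular, when $\beta_1/\alpha_2\le s$, sparse updates attain the accelerated rate of dense methods. For matrices we obtain the accelerated rate using only low-rank SVDs and products of a matrix exponential with vectors. We also prove lower bounds for reducing the error by a constant factor. They show that deterministic methods with sparse updates need $\Omega(\kappa)$ iterations in high dimension, and they determine the randomized complexity up to a factor of $\log\kappa$.
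\end{abstract}

\section{Introduction}
Many convex formulations of sparse vector recovery and low-rank matrix recovery take the composite form
\begin{align}\label{eq:prob}
\min_{x\in\V}\{F(x):=f(x)+\R(x)\}.
\end{align}
Here $\V$ is a space of vectors or matrices, $f:\V\to\reals$ is convex and differentiable, and $\R$ is proper, closed and convex. The main examples of $\R$ are the indicators of an $\ell_1$ ball and of a nuclear norm ball. We write $F^*$ for the optimal value and $\mX^*\neq\emptyset$ for the optimal set.

Let $\beta_1$ be the Lipschitz constant of $\nabla f$ w.r.t.\ the $\ell_1$ norm (the nuclear norm for matrices), let $\alpha_2$ be the Euclidean quadratic growth constant of $F$, and let $s$ bound the sparsity (or rank) of the optimal solutions. The \emph{mixed-norm condition number}
\[
\kappa:=\beta_1s/\alpha_2
\]
can be much smaller than the Euclidean one. For a quadratic on $\reals^n$ with Hessian $I+\mathbf 1\mathbf 1^\top$, the running example of \cite{garber25}, the two are $2s$ and $n+1$.

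Linear rates governed by $\kappa$ were obtained by Juditsky, Kulunchakov and Tsyntseus \cite{jkt}. Ilandarideva, Juditsky, Lan and Li \cite{ijll} accelerated them to $O(\sqrt{\kappa\log n}\log\frac1\epsilon)$. Both methods make dense non-Euclidean steps. Garber \cite{garber25} showed that $O((1+\kappa)\log\frac1\epsilon)$ iterations suffice with \emph{sparse updates}
\begin{align}\label{eq:update}
x_{t+1}=(1-\gamma_t)x_t+\gamma_tv_t,\qquad v_t\in\dom(\R)\ \text{ and $s$-sparse}.
\end{align}
For a dense quadratic these reduce the cost of a gradient from $O(n^2)$ to $O(sn)$, and for matrices they need only low-rank SVDs. That paper asks whether sparse updates are compatible with acceleration, and points to the lower bounds of \cite{garber26} for a negative answer in general.

The bounds of \cite{garber26} concern an unknown feasible set that is hidden behind a sparse projection oracle. In all the applications in \cite{garber25}, however, $\R$ is known and symmetric. We show that acceleration is then possible if the support of $v_t$ is \emph{sampled}. Our results are as follows; see also Table~\ref{table:res}.

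\begin{enumerate}
\item[I.] With updates \eqref{eq:update} and $2s$-sparse $v_t$, an $\epsilon$-approximate solution is found with probability $1-\delta$ within
\[
O\left(\Big(1+\frac{\kappa}{s}+\sqrt{\kappa\log(n/s)}\Big)\log\frac{5(F(x_1)-F^*)}{\epsilon\delta}\right)
\]
iterations (Theorem~\ref{thm:main}). In the example above, the factor $s$ in the rate becomes $\sqrt{s\log(n/s)}$. There are no restarts, and the solutions need be neither unique nor exactly sparse.

\item[II.] For matrices, $O(1+\sqrt{\kappa\log(n/s)})$ iterations, times the same logarithm, suffice without any full SVD (Corollary~\ref{cor:matrix}). For the nuclear norm ball, \cite{garber25} reports that no efficient implementation of the accelerated method was known.

\item[III.] For vectors, the term $\kappa/s$ is necessary, and so is $\min\{\kappa,\sqrt{\kappa\log(n/s)}\}$ once $\kappa$ is replaced by $\kappa/\log\kappa$. Without randomization, or without symmetry of $\R$, sparse updates need $\Omega(\kappa)$ iterations (Section~\ref{sec:lower}).
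\end{enumerate}
The lower bounds concern a constant-factor reduction of the error. We do not close their logarithmic gap, and we do not claim that the factor $\log\frac1\epsilon$ is necessary.

\begin{table}[t]
\centering\footnotesize\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|p{6cm}|}
\hline
Algorithm & \#iterations & work per iteration\\ \hline
\multicolumn{3}{|c|}{convex quadratic over an $\ell_1$ ball}\\ \hline
Dense accelerated \cite{ijll} & $\sqrt{\kappa\log n}$ & $O(n^2)$\\
Sparse updates \cite{garber25} & $\kappa$ & $O(sn)$\\
Corollary~\ref{cor:vector} & $\kappa/s+\sqrt{\kappa\log(n/s)}$ & $O(sn)$\\ \hline
\multicolumn{3}{|c|}{smooth convex function over a nuclear norm ball}\\ \hline
Dense accelerated \cite{ijll} & $\sqrt{\kappa\log n}$ & a non-Euclidean proximal problem\\
Sparse updates \cite{garber25} & $\kappa$ & two rank-$s$ SVDs\\
Corollary~\ref{cor:matrix} & $\sqrt{\kappa\log(n/s)}$ & one rank-$4s$ SVD and $\tilde O(s+\sqrt\kappa)$ exponential-vector products\\ \hline
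\end{tabular}
\caption{Iteration counts for $\kappa\ge1$, without constants and without the logarithm of the accuracy and confidence.}\label{table:res}
\end{table}

\paragraph{Related work.}
Randomized linear oracles have been combined with acceleration before. Dubois-Taine, Bach, Berthet and Taylor \cite{dbbt} average many perturbed Frank--Wolfe steps, and Wang \cite{wang} averages the rank-one sketches of \cite{cdst} over the spectrahedron. These methods have sublinear rates, and their batches grow as $\epsilon\to0$. Accelerated sublinear rates with sparse projections are obtained in \cite{garberAFW} under complementarity conditions. Our method uses Nesterov's averaging of linear models \cite{nesterov}, the capped exponential weights of Warmuth and Kuzmin \cite{wk}, and the pivotal sampling of Deville and Till\'e \cite{dt}. The new ingredient is a smoothing of the sparse proximal operation whose stability, bias and variance are all controlled by one number, the $2s$-th largest entry of its output. When the solutions are $s$-sparse, this number vanishes with the error, so a fixed sample size suffices.

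Section~\ref{sec:main} contains the algorithm and its analysis, Section~\ref{sec:apps} its implementations, and Section~\ref{sec:lower} the lower bounds. Two longer proofs are in the appendix.

\section{Setup, Algorithm, and Convergence Analysis}\label{sec:main}
Let $\V$ be $\reals^n$, $\mbS^n$, or $\reals^{d\times n}$ with $d\le n$; in the first two cases put $d=n$. Let $\|\cdot\|$ be the $\ell_1$ or nuclear norm, $\|\cdot\|_*$ its dual, and $\|\cdot\|_2$ the Euclidean norm. For matrices, ``$s$-sparse'' means of rank at most $s$. Writing $\beta=\beta_1$ and $\alpha=\alpha_2$, we assume that for all $x,y\in\V$,
\[
\|\nabla f(x)-\nabla f(y)\|_*\le\beta\|x-y\|,\qquad F(x)-F^*\ge\tfrac\alpha2\dist(x,\mX^*)^2,
\]
where $\dist$ is Euclidean. Let $\mS_s$ be the set of $s$-sparse points of $\dom(\R)$, assumed nonempty. Following \cite{garber25}, we measure inexact sparsity by
\[
\Delta_s:=\sup_{x^*\in\mX^*}\min_{p\in\mS_s}\Big\{F(p)-F^*+\frac\alpha4\|p-x^*\|_2^2\Big\}<\infty .
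\]
This is zero if all solutions are $s$-sparse. Put $k:=2s$. We assume $k<d$, since otherwise every point is $2s$-sparse.

The next assumption lists the cases in which \cite{garber25} implements its sparse proximal step. To treat them together, we attach to each a linear map $\D:\V\to\mbS^N$, with $d\le N\le 2n$.

\begin{assumption}\label{ass:sym}
One of the following holds.
\begin{center}\small\upshape\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
$\V$ & $\R$ is invariant under & $\D w$\\ \hline
$\reals^n$ & permutations, and $\dom(\R)\subseteq\reals^n_+$ & $\diag(w)$\\
$\reals^n$ & permutations and sign flips & $\diag(w,-w)$\\
$\mbS^n$ & orthogonal conjugation, and $\dom(\R)\subseteq\mbS^n_+$ & $w$\\
$\mbS^n$ & orthogonal conjugation and eigenvalue sign flips & $\diag(w,-w)$\\
$\reals^{d\times n}$ & left and right orthogonal multiplication & $\left(\begin{smallmatrix}0&w\\ w^\top&0\end{smallmatrix}\right)$
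\end{tabular}
\end{center}
\end{assumption}

For $u\in\reals^k_+$, pad $u$ with zeros to a vector or diagonal matrix in $\V$. Let $\mO(u)$ be the orbit of this point under the listed symmetries, and let $\rho(u)$ be the value of $\R$ on it. Then $\rho$ is proper, closed, convex and permutation invariant. Eigenvalues $\lambda_i(\cdot)$ are always in nonincreasing order. We use three standard facts.
\begin{itemize}
\item[(D1)] $\|\D^*Z\|\le\|Z\|_\nuc$, because $\|\D w\|_\op=\|w\|_*$.
\item[(D2)] For nonincreasing $u$, $\max_{x\in\mO(u)}\ip wx=\sum_{j\le k}u_j\lambda_j(\D w)$. This is the rearrangement inequality, or the trace inequality of Fan or von Neumann.
\item[(D3)] Every $p\in\mS_s$ lies in $\mO(u)$ for a nonincreasing $u$ with $u_{s+1}=0$, and $p=\D^*Y$ for some $Y$ with eigenvalues $(u,0)$. This is read off the entries, eigendecomposition or SVD of $p$.
\end{itemize}

\subsection{A randomized sparse proximal oracle}
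Let $\mF:=\{\Theta\in\mbS^N:0\preceq\Theta\preceq I,\ \Tr\Theta=k\}$ and $\Ent(\Theta):=-\Tr(\Theta\log\Theta)$. Put $\ell:=\log(eN/k)$. A \emph{candidate} is a triple $C=(Z,u,\psi)$ in which $u\in\reals^k_+$ is nonincreasing and
\begin{align}\label{eq:cand}
Z=Y+u_k\Theta,\qquad \psi=u_k\Ent(\Theta)\in[0,k\ell u_k],
\end{align}
for some $\Theta\in\mF$ and some $Y$ with eigenvalues $(u_1-u_k,\dots,u_k-u_k,0,\dots,0)$. For every $P\in\mF$ and $w\in\V$ we have $\ip{\D w}{Y+u_kP}\le\sum_ju_j\lambda_j(\D w)$. By (D2), the point $v=\D^*(Y+u_kP)$ therefore lies in the convex hull of $\mO(u)$, and so
\begin{align}\label{eq:hull}
\R(v)\le\rho(u),\qquad\|v\|_2\le\|u\|_2 .
\end{align}

Given $W\in\mbS^N$, a temperature $\tau>0$ and a weight $\pi\ge0$, define
\[
\val(W;C):=\ip WZ+\tau\psi-\tfrac12\|u\|_2^2-\pi\rho(u),
\]
with the convention $0\cdot\infty=0$. This function of $C$ has an explicit maximizer. Write $W=\sum_i\lambda_iq_iq_i^\top$, and let $\mu$ be the unique number for which
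\begin{align}\label{eq:theta}
\theta_i:=\min\{1,e^{(\lambda_i-\mu)/\tau}\}\quad\text{satisfies}\quad\textstyle\sum_{i\le N}\theta_i=k .
\end{align}
Put $\xi_j:=\max\{\lambda_j,\mu\}$ for $j\le k$, and
\begin{equation}\label{eq:prox}
\begin{aligned}
u&:=\argmin_{u'\in\reals^k_+}\big\{\tfrac12\|u'-\xi\|_2^2+\pi\rho(u')\big\},&\nu&:=u_k,\\
Y&:=\textstyle\sum_{j\le k}(u_j-\nu)q_jq_j^\top,&\Theta&:=\textstyle\sum_{i\le N}\theta_iq_iq_i^\top .
\end{aligned}
\end{equation}
We call $\nu$ the \emph{level}. As in \cite{garber25}, $\R$ enters only through one low-dimensional Euclidean proximal problem. The following lemma is proved in Appendix~\ref{app:key}.

\begin{lemma}\label{lem:key}
Equations \eqref{eq:cand}, \eqref{eq:theta} and \eqref{eq:prox} define a candidate $C=(Z,u,\psi)$. With $M:=k(5+\nu/\tau)$, every candidate $C'=(Z',u',\psi')$ satisfies
\[
\val(W;C)-\val(W;C')\ge\max\Big\{\frac12\|u-u'\|_2^2,\ \frac1{2M}\|Z-Z'\|_\nuc^2\Big\}.
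\]
\end{lemma}

The point $\D^*Z$ is dense, so the algorithm uses only random roundings of it. We allow a small error in $W$, which will be needed for the low-rank implementation.

\begin{definition}\label{def:oracle}
A \emph{$(b,\zeta)$-oracle} receives $(w,\tau,\pi)$. It selects, possibly at random, a matrix $W$ with $\|W-\D w\|_\op\le\zeta\tau$, and returns the level $\nu$ from \eqref{eq:prox}. It then supplies independent \emph{draws} $v=\D^*(Y+\nu P)$. Here $P\in\mF$ is the last term of a finite martingale that starts at $\Theta$ and whose increments $X_i$ satisfy $\sum_i\E\|X_i\|_\nuc^2\le4s/b$.
\end{definition}

\begin{lemma}\label{lem:round}
For every integer $b\ge1$ there is a $(b,0)$-oracle whose draws are averages of $b$ points that are $2s$-sparse and, if $\pi>0$, lie in $\dom(\R)$.
\end{lemma}
\begin{proof}
Take $W=\D w$. When $W$ is diagonal or block diagonal, choose each $q_i$ within one coordinate or one block. Then $\D^*(q_iq_i^\top)$ is $1$-sparse in all five cases.

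Round $\theta$ by pivotal sampling \cite{dt}. While two coordinates $i,j$ are fractional, move along $\pm(e_i-e_j)$ until one of them reaches $0$ or $1$, choosing the direction at random so that the move has mean zero. After at most $N$ moves we reach the indicator of a set $I$ of size $k$. Put $P=\sum_{i\in I}q_iq_i^\top$. The increments have rank two and are uncorrelated, so
\[
\textstyle\sum_i\E\|X_i\|_\nuc^2\le2\,\E\|P-\Theta\|_2^2=2\sum_i\theta_i(1-\theta_i)\le4s .
\]
If $j\le k$ and $\theta_j<1$, then $\xi_j=\mu=\xi_k$, so $u_j=\nu$ by symmetry. Thus $Y$ involves only indices with $\theta_j=1$, which belong to $I$. It follows that $\D^*(Y+\nu P)$ is $2s$-sparse, and it is feasible by \eqref{eq:hull}. Averaging $b$ independent copies divides the displayed bound by $b$.
\end{proof}

\subsection{The algorithm and its rate}
Algorithm~\ref{alg} keeps running averages $g_t$ of the gradients, $c_t$ of the iterates, and $\omega_t$ of the levels. The last of these sets the temperature. Its constants, which we have not optimized, are
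\begin{align}\label{eq:const}
a:=\frac\alpha6,\qquad\eta:=\frac1{80},\qquad
\bar\gamma:=\frac\eta{16}\min\Big\{1,\frac{ab}\beta,\sqrt{\frac a{\beta s\ell}}\Big\},\qquad\zeta:=\frac{\sqrt{\bar\gamma}}{60}.
\end{align}
By \emph{call $t$} we mean a call to a $(b,\zeta)$-oracle with input $(c_t-g_t/a,\ \tau_t,\ \pi_t/a)$, where $\tau_t:=\omega_t/\ell$. Its level is denoted by $\nu_t$.

\begin{algorithm}[t]
\caption{Accelerated method with randomized sparse updates}\label{alg}
\begin{algorithmic}[1]
\State input: $\alpha,\beta,s$, batch size $b$, accuracy $\epsilon$, and $x_1\in\dom(\R)$
\State $c_1\gets x_1$, \ $g_1\gets0$, \ $\pi_1\gets0$, \ $\omega_1\gets\eta\sqrt{\epsilon/(as)}$; make call $1$
\For{$t=1,2,\dots$}
\State $\gamma_t\gets\bar\gamma\,\omega_t/(\omega_t+\nu_t)$
\State $y_t\gets(1-\gamma_t)x_t+\gamma_tv_t'$, where $v'_t$ is a fresh draw from call $t$
\State $g_{t+1}\gets(1-\gamma_t)g_t+\gamma_t\nabla f(y_t)$, \quad $\pi_{t+1}\gets(1-\gamma_t)\pi_t+\gamma_t$
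\State $c_{t+1}\gets c_t+\frac{\gamma_t}2(x_t-c_t)$, \quad $\omega_{t+1}\gets(1-\gamma_t)\omega_t+\gamma_t\max\{\eta\nu_t,\omega_1\}$
\State make call $t+1$ and take a draw $v_t$ from it
\State $x_{t+1}\gets(1-\gamma_t)x_t+\gamma_tv_t$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass:sym} holds, and let $h_t:=F(x_t)-F^*$ for the iterates of Algorithm~\ref{alg}. Let $\delta\in(0,1)$, suppose $h_1>4\Delta_s+\epsilon$, and put $\Lambda:=\log\frac{5h_1}{\epsilon\delta}$. With probability at least $1-\delta$, we have $h_t\le4\Delta_s+\epsilon$ for some
\[
t\le2+\frac{4480\,\Lambda}{\bar\gamma}=O\left(\Big(1+\frac\kappa{sb}+\sqrt{\kappa\log(n/s)}\Big)\Lambda\right).
\]
\end{theorem}

\begin{remark}
Result I is the case $b=1$ with the oracle of Lemma~\ref{lem:round}, returning the best iterate. Compared with \cite[Theorem 1]{garber25}, the updates have sparsity $2s$ instead of $s$, and the coefficient of $\Delta_s$ is fixed at $4$ instead of being tunable. If $\log(n/s)>\kappa$, the dimension-free bound of \cite{garber25} is the smaller one. Theorem~\ref{thm:lower} shows that it is then nearly optimal.
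\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_t=(Z_t,u_t,\psi_t)$ be the candidate of call $t$, let $z_t:=\D^*Z_t$, and define
\[
A_t:=as\nu_t^2,\quad B_t:=as\omega_t^2,\quad G_t:=a\dist(c_t,\mX^*)^2,\quad Q_t:=\tfrac a4\|x_t-c_t\|_2^2 .
\]

\emph{Step 1: the model and the potential.}
Let $l_t(\cdot):=f(y_t)+\ip{\nabla f(y_t)}{\cdot-y_t}$. Define $m_1\equiv F^*$ and $m_{t+1}:=(1-\gamma_t)m_t+\gamma_tl_t$. The affine function $m_t$ has slope $g_t$. By induction, $m_t+\pi_t\R\le\pi_tF+(1-\pi_t)F^*\le F$ on $\dom(\R)$. For a candidate $C=(Z,u,\psi)$ with $z=\D^*Z$, put
\[
\phi_t(C):=m_t(z)+\pi_t\rho(u)+\tfrac a2\big(\|z-c_t\|_2^2+\|u\|_2^2-\|z\|_2^2\big)-a\tau_t\psi,\qquad L_t:=\phi_t(C_t).
\]
Up to an additive constant, $\phi_t(C)$ equals $-a\val(\D(c_t-g_t/a);C)$, with the temperature and weight of call $t$. The constant of Lemma~\ref{lem:key} for this call satisfies
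\begin{align}\label{eq:M}
M_t=2s(5+\ell\nu_t/\omega_t)\le10s\ell\,\bar\gamma/\gamma_t .
\end{align}
Average the two bounds of that lemma. The error in $W$ changes the difference of values by at most
\[
\zeta\tau_t\|Z-Z_t\|_\nuc\le\frac{\|Z-Z_t\|_\nuc^2}{8M_t}+2M_t\zeta^2\tau_t^2 .
\]
Since $\bar\gamma\omega_t=\gamma_t(\omega_t+\nu_t)$, inequality \eqref{eq:M} gives $2aM_t\zeta^2\tau_t^2\le\gamma_tas(\omega_t+\nu_t)^2/180\le\eta\gamma_t(A_t+B_t)$. Using (D1), we obtain for every candidate $C$,
\begin{align}\label{eq:growth}
\phi_t(C)\ge L_t+\frac a4\|u-u_t\|_2^2+\frac a{8M_t}\|z-z_t\|^2-\eta\gamma_t(A_t+B_t).
\end{align}

Let $x^*$ be the projection of $c_t$ onto $\mX^*$, and let $p\in\mS_s$ attain the corresponding minimum in the definition of $\Delta_s$. By (D3) there is a candidate $C$ with $z=p$, $\psi=0$, $\|u\|_2=\|p\|_2$ and $\rho(u)=\R(p)$, in which the last $s$ entries of $u$ vanish. For this candidate $\|u-u_t\|_2^2\ge s\nu_t^2$, and
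\[
\phi_t(C)\le F(p)+\tfrac a2\|p-c_t\|_2^2\le F(p)+a\|p-x^*\|_2^2+G_t\le F^*+\Delta_s+G_t .
\]
Hence \eqref{eq:growth} bounds the level:
\begin{align}\label{eq:level}
\Gamma_t:=F^*+\Delta_s+G_t+B_t-L_t\ \ge\ (A_t+B_t)/5 .
\end{align}
Our potential is the following sum of nonnegative terms:
\[
V_t:=h_t+\Gamma_t+2G_t+Q_t=F(x_t)-L_t+\Delta_s+3G_t+Q_t+B_t .
\]
In Steps 2--4 we fix $t$, drop it from the notation, mark index $t+1$ by $+$, and write $v=v_t$. Expectations are conditional on the past at the start of iteration $t$.

\emph{Step 2: the objective.}
Apply smoothness to one martingale increment at a time. By (D1), for any $p$ and $\lambda$ fixed before the draw,
\begin{align}\label{eq:maurey}
\E f\big(p+\lambda(v'-z)\big)\le f(p)+\frac{\beta\lambda^2}2\cdot\frac{4s\nu^2}b=f(p)+\frac{2\beta\lambda^2A}{ab}.
\end{align}
Given call $t+1$, the same holds for $v-z^+$ with $A^+$ in place of $A$. Note that this bound does not involve $\|v'-z\|^2$, which can be larger by a factor of order $s$.

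Let $D_f(p,y):=f(p)-f(y)-\ip{\nabla f(y)}{p-y}$. Put $\bar y:=(1-\gamma)x+\gamma z$ and $\bar x:=(1-\gamma)x+\gamma z^+$. The standard inequality $\|\nabla f(\bar y)-\nabla f(y)\|_*^2\le2\beta D_f(\bar y,y)$ and Young's inequality give
\begin{align*}
D_f(\bar x,y)&=D_f(\bar x,\bar y)+D_f(\bar y,y)+\ip{\nabla f(\bar y)-\nabla f(y)}{\bar x-\bar y}\\
&\le\beta\gamma^2\|z^+-z\|^2+2D_f(\bar y,y).
\end{align*}
By convexity, $D_f(\bar y,y)\le f(\bar y)+f(2y-\bar y)-2f(y)$ and $\E f(y)\ge f(\bar y)$. As $2y-\bar y=\bar y+2\gamma(v'-z)$, inequality \eqref{eq:maurey} yields $\E D_f(\bar y,y)\le8\beta\gamma^2A/(ab)$.

Next, $f(\bar x)=l(\bar x)+D_f(\bar x,y)$ and $l(\bar x)\le(1-\gamma)f(x)+\gamma l(z^+)$. Also $x^+=\bar x+\gamma(v-z^+)$, and $\R(x^+)\le(1-\gamma)\R(x)+\gamma\rho(u^+)$ by \eqref{eq:hull}. Using \eqref{eq:maurey} once more, and $\beta\gamma/(ab)\le\eta/16$, we get
\begin{equation}\label{eq:primal}
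\begin{aligned}
\E F(x^+)\le{}&(1-\gamma)F(x)+\gamma\E\big[l(z^+)+\rho(u^+)\big]\\
&+\beta\gamma^2\E\|z^+-z\|^2+\eta\gamma\big(A+\tfrac18\E A^+\big).
\end{aligned}
\end{equation}

\emph{Step 3: the model value.}
The definition of $\phi_t$ and the inequality $\|z^+\|_2\le\|u^+\|_2$ from \eqref{eq:hull} give
\begin{align*}
L^+-(1-\gamma)\phi_t(C^+)\ge{}&\gamma\big[l(z^+)+\rho(u^+)\big]-a\big(\tau^+-(1-\gamma)\tau\big)\psi^+\\
&+\tfrac a2\big(\|z^+-c^+\|_2^2-(1-\gamma)\|z^+-c\|_2^2\big).
\end{align*}
We have $as\max\{\eta\nu,\omega_1\}^2\le\eta^2(A+\epsilon)$ and $\psi^+\le2s\ell\nu^+$. Therefore
\[
a\big(\tau^+-(1-\gamma)\tau\big)\psi^+\le2\eta\gamma\sqrt{(A+\epsilon)A^+}\le\eta\gamma(A+\epsilon+A^+).
\]
The update of $c$ gives $\|z^+-c^+\|_2^2\ge(1-\frac\gamma2)\|z^+-c\|_2^2-\frac\gamma2\|x-c\|_2^2$. Finally, bound $\phi_t(C^+)$ by \eqref{eq:growth}, and note that $(1-\gamma)a/(8M)\ge\beta\gamma^2$ by \eqref{eq:const} and \eqref{eq:M}. This gives
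\begin{equation}\label{eq:dual}
\begin{aligned}
L^+\ge{}&(1-\gamma)L+\gamma\big[l(z^+)+\rho(u^+)\big]+\beta\gamma^2\|z^+-z\|^2\\
&+\tfrac{a\gamma}4\|z^+-c\|_2^2-\gamma Q-\eta\gamma(2A+B+\epsilon+A^+).
\end{aligned}
\end{equation}

\emph{Step 4: contraction.}
We have $x^+-c^+=(1-\frac32\gamma)(x-c)+\gamma(z^+-c)+\gamma(v-z^+)$. Given call $t+1$, the vector $v-z^+$ has mean zero and expected squared Euclidean norm at most $4A^+/a$. Convexity of the squared norm and of the squared distance, together with quadratic growth, gives
\begin{align*}
\E Q^+&\le(1-\tfrac32\gamma)Q+\tfrac{a\gamma}4\E\|z^+-c\|_2^2+\tfrac{\eta\gamma}{16}\E A^+,\\
3G^+&\le(1-\tfrac\gamma2)\,3G+\tfrac\gamma2h,\\
B^+&\le(1-\gamma)B+\eta\gamma(A+\epsilon).
\end{align*}
Add these to \eqref{eq:primal} and subtract the expectation of \eqref{eq:dual}. Since $F(x)-L+B=h+\Gamma-\Delta_s-G$, the result is
\[
\E V^+\le V-\gamma\Big(\frac h2-\Delta_s+\Gamma+\frac G2+\frac Q2\Big)+\eta\gamma\big(4A+B+2\epsilon+2\E A^+\big).
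\]
By \eqref{eq:level}, $\eta(4A+B)\le\Gamma/4$ and $2\eta A^+\le V^+/8$. If $h>4\Delta_s+\epsilon$, then $h/2-\Delta_s-2\eta\epsilon\ge h/4$. In that case $(1-\gamma/8)\E V^+\le(1-\gamma/4)V$, and so
\begin{align}\label{eq:contract}
\E V^+\le e^{-\gamma/8}V .
\end{align}

\emph{Step 5: counting iterations.}
Initially $L_1\ge F^*-2as\omega_1\nu_1\ge F^*-A_1/10-10B_1$. Also $3G_1\le h_1$, $Q_1=0$, $B_1=\eta^2\epsilon$ and $A_1\le5V_1$. Hence $V_1\le4h_1+2\Delta_s+22\eta^2\epsilon\le5h_1$.

Let $T$ be the first $t$ with $h_t\le4\Delta_s+\epsilon$. By \eqref{eq:contract}, the process $V_t\exp(\frac18\sum_{j<t}\gamma_j)$, stopped at $T$, is a nonnegative supermartingale. Fix $t$. With probability at least $1-\delta$, its value at time $t$ is at most $5h_1/\delta=\epsilon e^\Lambda$. Suppose that this happens and that $T>t$. Since $V_t>\epsilon$, $B_t\le5V_t$ and $\Lambda\ge\log5$, we get
\[
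\sum_{j<t}\gamma_j\le8\Lambda,\qquad\frac{\omega_t^2}{\omega_1^2}=\frac{B_t}{B_1}\le32000\,e^\Lambda\le e^{8\Lambda}.
\]
On the other hand, a short step forces $\omega$ to grow. Indeed, $\gamma_j\nu_j/\omega_j=\bar\gamma-\gamma_j$, so
\[
\frac{\omega_{j+1}}{\omega_j}\ge1-\gamma_j+\eta(\bar\gamma-\gamma_j)\ge(1-2\gamma_j)(1+\eta\bar\gamma)\ge e^{\eta\bar\gamma/2-3\gamma_j}.
\]
Multiplying over $j<t$ gives $(t-1)\eta\bar\gamma/2\le4\Lambda+24\Lambda$, that is, $t-1\le4480\Lambda/\bar\gamma$. Taking $t=2+\lfloor4480\Lambda/\bar\gamma\rfloor$, we conclude that $T\le t$ with probability at least $1-\delta$.
\end{proof}

\section{Applications}\label{sec:apps}
In this section $\Lambda$ is as in Theorem~\ref{thm:main}, and all solutions are $s$-sparse, so that $\Delta_s=0$.

\subsection{Entrywise-sparse solutions}
\begin{corollary}\label{cor:vector}
Let $\V=\reals^n$ and $b=1$. An iteration of Algorithm~\ref{alg} can be implemented with one gradient, one $2s$-dimensional proximal problem for $\rho$, and $O(n+s\log s)$ further operations. If $f$ is quadratic, $\R$ is the indicator of an $\ell_1$ ball or a simplex, and $x_1\in\mS_s$, then with probability at least $1-\delta$ an $\epsilon$-approximate solution is found in time
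\[
O\Big(n\big(s+\kappa+s\sqrt{\kappa\log(n/s)}\big)\Lambda\Big).
\]
\end{corollary}
\begin{proof}
The matrix $\D w$ is diagonal. Select and sort its $k$ largest entries, and sum $e^{\lambda_i/\tau}$ over the rest. Fewer than $k$ of the $\theta_i$ equal $1$. For each possible number of these, \eqref{eq:theta} is a linear equation in $e^{-\mu/\tau}$, so one scan finds $\mu$. Pivotal sampling takes $O(n)$ time.

For the two sets in the statement, the proximal problem takes $O(s\log s)$ time. Maintain the product of the Hessian with $x_t$. Since $v_t$ and $v'_t$ are $2s$-sparse, both $\nabla f(y_t)$ and $f(x_{t+1})$ cost $O(sn)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The corresponding bound in \cite{garber25} has leading factor $ns(1+\kappa)$. On the simplex there are also unaccelerated methods with $2$-sparse steps \cite{gm}. Relative to those, our gain is in the number of gradients and not necessarily in arithmetic.

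\subsection{Low-rank solutions}
For matrices, the oracle of Lemma~\ref{lem:round} costs one full SVD. This already makes the accelerated rate implementable. We now remove the full SVD. An \emph{exponential-vector product} is the computation of $\Pi\exp(\D w/(2\tau))g$ for a vector $g$, where $\Pi$ projects away from the $4s$ leading eigenvectors of $\D w$. We treat these products and partial SVDs as exact operations.

For comparison of costs, such a product can be approximated to high precision with $\tilde O(1+\sqrt{\|w\|_\op/\tau})$ multiplications by $\D w$ and $\Pi$ \cite{sv}. This is also the Lanczos bound for finding one leading singular value to accuracy $\tau$. In Algorithm~\ref{alg} we always have $\tau_t\ge\omega_1/\ell$.

\begin{corollary}\label{cor:matrix}
Let $\V$ be a matrix space with $4s<d$, and let $\R$ satisfy Assumption~\ref{ass:sym}. For example, $\R$ may be a nuclear norm regularizer, or the indicator of a nuclear norm ball or of the positive semidefinite cone. With probability at least $1-2\delta$, an $\epsilon$-approximate solution is found in $O\big((1+\sqrt{\kappa\log(n/s)})\Lambda\big)$ iterations. Each uses one gradient, one rank-$4s$ SVD or eigendecomposition, one $2s$-dimensional proximal problem, and $\tilde O(s+\sqrt\kappa)$ exponential-vector products. The updates have rank $\tilde O(s+\sqrt\kappa)$. Here $\tilde O$ hides powers of $\log(n(1+\kappa)\Lambda/\delta)$.
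\end{corollary}

\begin{proof}
Take $b=\lceil\sqrt\kappa/s\rceil$. Then Theorem~\ref{thm:main} gives the stated number $T$ of iterations, and $\zeta^{-2}=\tilde O(1+\sqrt\kappa)$. Fix a small $\delta'>0$. On input $(w,\tau,\pi)$, compute the $2k$ leading eigenpairs $(\lambda_i,q_i)$ of $\D w$, and let $K:=\Pi\exp(\D w/\tau)$. For a standard Gaussian vector $g$, the variable $\chi(g):=\|K^{1/2}g\|_2^2/\Tr K$ is a convex combination of squared standard Gaussians. Hence $\E\chi=1$ and $\E e^{\chi/4}\le\sqrt2$.

\emph{The level.} By Bernstein's inequality, a rescaled average of $O(\zeta^{-2}\log\frac1{\delta'})$ samples of $\|K^{1/2}g\|_2^2$ gives a number $r\in[e^{-\zeta}\Tr K,\Tr K]$ with probability at least $1-\delta'$. Define implicitly
\[
W:=\D w+\tau\log(r/\Tr K)\,\Pi .
\]
Then $\|W-\D w\|_\op\le\zeta\tau$, and the $2k$ leading eigenpairs are unchanged. The weights $\theta_i$ of $W$ are nonincreasing and sum to $k$, so $\theta_i\le\frac12$ for $i>2k$. Thus $\mu$ is the unique solution of
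\[
\textstyle\sum_{i\le2k}\min\{1,e^{(\lambda_i-\mu)/\tau}\}+re^{-\mu/\tau}=k .
\]
We can therefore compute $\nu$, $Y$ and $(I-\Pi)\Theta$. The rest of $\Theta$ is $\Pi\Theta=\sigma K/\Tr K\preceq\frac12\Pi$, where $\sigma:=re^{-\mu/\tau}\le k$ is known.

\emph{Unbiased unit vectors.} Suppose $g$ has density $\chi$ with respect to the Gaussian law, and let $p=K^{1/2}g/\|K^{1/2}g\|_2$. Then $\E pp^\top=K/\Tr K$; this is the ensemble of \cite{jrw}. To sample it, draw Gaussian vectors and accept each with probability $\min\{1,\|K^{1/2}g\|_2^2/(Rr)\}$. The accepted density is proportional to $\min\{\chi,R'\}$ for some $R'\in[R/2,R]$. Its total variation distance from the target is at most $\E(\chi-R')_+$, which is at most $\delta'$ for a suitable $R=O(\log\frac1{\delta'})$. With probability at least $1-\delta'$, $O(\log^2\frac1{\delta'})$ trials suffice.

\emph{A draw.} Take $J:=\max\{4sb,\lceil20k\log(N/\delta')\rceil\}$ independent vectors $p_i$, and use
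\[
P:=(I-\Pi)\Theta+\frac\sigma J\sum_{i\le J}p_ip_i^\top=\Theta+\sum_{i\le J}X_i,\qquad X_i:=\frac\sigma J\Big(p_ip_i^\top-\frac K{\Tr K}\Big).
\]
The resulting update has rank $O(s+J)$. Under the target law the $X_i$ have mean zero, and $\sum_i\|X_i\|_\nuc^2\le4k^2/J\le4s/b$. Every partial sum $\Theta+\sum_{i\le j}X_i$ is positive semidefinite and has trace $k$. It remains to ensure that $P\preceq I$.

The matrix Freedman inequality \cite{tropp} states the following. Consider a martingale in $\mbS^N$ that starts at $0$, has increments $X_i\preceq\varrho I$, and satisfies $\sum_i\E[X_i^2\mid\text{past}]\preceq\varsigma I$. Its largest eigenvalue ever reaches $z$ with probability at most $N\exp\big(-\frac{z^2/2}{\varsigma+\varrho z/3}\big)$. Here $\varrho=k/J\le\frac14$ and $\varsigma=k/(2J)$, so for $z=\frac14$ the probability is at most $Ne^{-J/(20k)}\le\delta'$. If we stop the sum when this first happens, it is at most $\frac12\Pi$. The stopped version of $P$ therefore always lies in $\mF$.

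Now consider the ideal procedure that replaces a failed estimate $r$ by $\Tr K$, samples the target law exactly, and uses the stopped sum. It is a $(b,\zeta)$-oracle, so Theorem~\ref{thm:main} applies to it. The actual run can be coupled to agree with the ideal run except with probability $O(TJ\delta')$. Choose $\delta'$ to make this at most $\delta$.
\end{proof}

\section{On the Limits of Acceleration with Sparse Updates}\label{sec:lower}
Let $\V=\reals^n$ and $\R\equiv0$. All minimizers below have $\ell_1$ norm $s$, so $\R$ may equally be the indicator of the $\ell_1$ ball of that radius. An \emph{instance} is a convex $f$ with a unique minimizer, which is $s$-sparse, and with constants satisfying $\beta s/\alpha\le\kappa$. A method knows $s,\alpha,\beta,f^*$ and queries $(f(x),\nabla f(x))$. Its output counts as a query. It \emph{succeeds} if it queries a point with $f(x)-f^*<(f(0)-f^*)/12$.

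A method is \emph{$q$-sparse} if each query has at most $q$ nonzero coordinates outside the supports of the earlier queries. Started at $0$, the method of \cite{garber25} is $s$-sparse, and Algorithm~\ref{alg} with the oracle of Lemma~\ref{lem:round} is $2sb$-sparse.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds whenever $n\ge\kappa\ge Cs$. Put $\kappa':=\kappa/\log\kappa$ and $T_0:=\min\{\kappa',\sqrt{\kappa'\log(n/s)}\}$. Suppose a method succeeds within $T$ queries with probability at least $\frac12$ on every instance.
\begin{enumerate}
\item[(i)] If it is deterministic and $q$-sparse, then $T\ge c\min\{\kappa,n/q\}$.
\item[(ii)] If it is $q$-sparse, then $T\ge c\kappa/q$.
\item[(iii)] If $T_0\ge C\kappa/s$, then $T\ge cT_0$, even if the method is not sparse.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:main} and \cite{garber25}, this places the complexity of randomized $2s$-sparse methods between
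\[
\Omega\Big(\frac\kappa s+\min\big\{\kappa',\sqrt{\kappa'\log(n/s)}\big\}\Big)\quad\text{and}\quad O\Big(\frac\kappa s+\min\big\{\kappa,\sqrt{\kappa\log(n/s)}\big\}\Big).
\]
The ratio is always $O(\log\kappa)$. It is $O(\sqrt{\log\kappa})$ when $\log(n/s)\le\kappa'$, and $O(1)$ when $\kappa\ge s^2\log(n/s)$. For deterministic $2s$-sparse methods and $n\ge s\kappa$, the complexity is $\Theta(\kappa)$.

\begin{proof}[Proof of (i) and (ii)]
We plant a sparse solution in a variant of the usual hard instance for Frank--Wolfe methods \cite{jaggi}. Let $m:=\lfloor\kappa/42\rfloor\ge s$, and write $x(I):=\sum_{i\in I}x_i$. Let $J\subseteq[n]$ be partitioned into a set $S$ of size $s$ and possibly empty sets $I_1,\dots,I_m$. Put $x^*:=\mathbf 1_S$ and
\begin{gather*}
\mathcal K:=\big\{p:\ 0\le p\le x^*,\ \ \|x^*-p\|_\infty\le\tfrac2s\,(s-p(S))\big\},\\
f(x):=\frac12\dist(x,\mathcal K)^2+\frac12\sum_{j\le m}x(I_j)^2+\frac1{2m}\big(s-x(J)\big)^2 .
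\end{gather*}
The set $\mathcal K$ is convex and contains $0$ and $x^*$. Thus $f$ is convex, $\beta=3$ is valid, $f(x^*)=0$, and $f(0)=s^2/(2m)$. Let $p$ be the projection of $x$ onto $\mathcal K$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:cs}
\|x^*-p\|_1=\big(s-x(J)\big)+\sum_jx(I_j)+(x-p)(S)\le\sqrt{6mf(x)} .
\end{align}
Since $\|x^*-p\|_2^2\le\frac2s\|x^*-p\|_1^2$, we get $\|x-x^*\|_2^2\le(4+24m/s)f(x)$. So $\alpha=s/(14m)$ is valid, and $\beta s/\alpha\le\kappa$.

Suppose $x$ has at most $s/2$ nonzero coordinates in $S$. Its projection onto the box $\{0\le p\le x^*\}$ then has $p(S)\le s/2$. That point lies in $\mathcal K$, so it is also the projection onto $\mathcal K$. By \eqref{eq:cs}, $f(x)\ge f(0)/12$, and the query does not succeed.

For (i), let $J=[n]$ and $T\le\min\{m-1,(n-s)/q\}$. Let $I_t$ consist of the coordinates first used in query $t$, and answer that query according to
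\[
\textstyle\frac12\|x\|_2^2+\frac12\sum_{j\le t}x(I_j)^2+\frac1{2m}(s-x(J))^2 .
\]
At the end, choose $S$ among the unused coordinates and put the other unused ones in $I_m$. All answers agree with the resulting $f$, and no query succeeds.

For (ii), let $J=[m+s]$, let $S$ be a uniformly random $s$-subset of $J$, and let the $I_j$ be singletons. Answer the queries with the box in place of $\mathcal K$. These answers depend on $S$ only through its intersection with the coordinates used so far. By exchangeability, the expected size of this intersection after $T$ queries is at most $qTs/m$. If $qT\le m/8$, the size is at most $s/2$ with probability at least $\frac34$. In that event all answers agree with $f$, and no query succeeds.
\end{proof}

Part (iii) is proved in Appendix~\ref{app:lower}.

\begin{remark}[symmetry is needed]
Let $n=sn'$ with $n'\ge\kappa$, and let $\R$ force $x$ to be constant on each of $n'$ known blocks of size $s$. Apply the instance of part (ii), with sparsity $1$, to the vector of block sums. This preserves $\beta$ and multiplies both the sparsity and $\alpha$ by $s$, so it preserves $\kappa$. A feasible $2s$-sparse vector meets at most two blocks. Hence methods with feasible $2s$-sparse updates need $\Omega(\kappa)$ iterations, even if they are randomized.
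\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
All $\theta_i$ are positive and $N>k$, so $\theta_k<1$ and $\xi_k=\mu$. Define
\[
\Psi(\xi):=\max_{u'\in\reals^k_+}\big\{\ip\xi{u'}-\tfrac12\|u'\|_2^2-\pi\rho(u')\big\}.
\]
Its gradient at $\xi$ is $u$. This gradient map is a proximal map, so it is firmly nonexpansive, and it commutes with permutations. Comparing $\xi$ with the vector in which entries $i$ and $j$ are swapped gives $(u_i-u_j)^2\le(u_i-u_j)(\xi_i-\xi_j)$. Hence
\begin{align}\label{eq:order}
0\le u_i-u_j\le\xi_i-\xi_j\qquad(i<j\le k).
\end{align}
In particular, $C$ is a candidate. Write $y_j:=u_j-\nu$. If $y_j>0$, then $\xi_j=\lambda_j$ and $y_j\le\lambda_j-\mu$.

\emph{Optimality.} We first note that
\begin{align}\label{eq:S}
S(W):=\max_{\Theta'\in\mF}\big\{\ip W{\Theta'}+\tau\Ent(\Theta')\big\}=\sum_{j\le k}\xi_j,
\end{align}
and that the maximum is attained at $\Theta$. Indeed, by Fan's inequality we may take $\Theta'$ diagonal in the basis $(q_i)$. The optimality conditions then hold at $\theta$, because $\lambda_i-\tau\log\theta_i=\max\{\lambda_i,\mu\}$ equals $\mu$ when $\theta_i<1$ and is at least $\mu$ when $\theta_i=1$. The value is $\sum_i\theta_i\max\{\lambda_i,\mu\}=\sum_j\xi_j$.

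For any candidate $C'$, Fan's inequality and \eqref{eq:S} give
\[
\textstyle\ip W{Z'}+\tau\psi'\le\sum_j(u_j'-u_k')\lambda_j+u_k'\sum_j\xi_j\le\ip\xi{u'},
\]
with equality throughout for $C'=C$. Therefore $\Phi(W):=\max_{C'}\val(W;C')$ equals $\Psi(\xi)=\val(W;C)$. Strong concavity of the problem defining $\Psi$ gives the first bound of the lemma.

\emph{Smoothness at $W$.} Let $H\in\mbS^N$ and $h:=\|H\|_\op$. We claim that
\begin{align}\label{eq:smooth}
\Phi(W+H)\le\Phi(W)+\ip HZ+\tfrac M2h^2 .
\end{align}
Mark the quantities belonging to $W+H$ by a tilde. Weyl's inequality gives $|\tilde\lambda_i-\lambda_i|\le h$, and then \eqref{eq:theta} gives $|\tilde\mu-\mu|\le h$. Thus $\|\tilde\xi-\xi\|_2^2\le kh^2$. Since $\Psi$ is $1$-smooth,
\begin{align}\label{eq:s1}
\Phi(W+H)\le\Phi(W)+\ip u{\tilde\xi-\xi}+\tfrac k2h^2 .
\end{align}
We have $\ip u\xi=\nu S(W)+\ip WY$, while
\[
\textstyle\ip u{\tilde\xi}=\nu S(W+H)+\sum_jy_j(\tilde\mu-\tilde\lambda_j)_++\sum_jy_j\tilde\lambda_j .
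\]
We bound these three terms in turn.

By the quantum Pinsker inequality, $\Ent$ is $\frac1k$-strongly concave on $\mF$ w.r.t.\ the nuclear norm. Hence $S(W+H)\le S(W)+\ip H\Theta+kh^2/(2\tau)$.

If $y_j>0$, then $\tilde\mu-\tilde\lambda_j\le2h-y_j$. Since $y_j(2h-y_j)\le h^2$, the second term is at most $kh^2$.

The third term equals $\ip{W+H}{\hat Y}$, where $\hat Y:=\sum_jy_j\tilde q_j\tilde q_j^\top$. By \eqref{eq:order}, the eigenvalues of $W-Y$ on $q_1,q_2,\dots$ are still nonincreasing: they equal $\xi_j-u_j+\nu\ge\mu$ while $\lambda_j>\mu$, and $\lambda_j$ afterwards. So Fan's inequality gives $\ip{W-Y}{\hat Y-Y}\le0$. As $\|\hat Y\|_2=\|Y\|_2$, this means $\ip W{\hat Y-Y}\le-\frac12\|\hat Y-Y\|_2^2$. The matrix $\hat Y-Y$ has rank at most $2k$, so
\[
\ip{W+H}{\hat Y-Y}\le h\sqrt{2k}\,\|\hat Y-Y\|_2-\tfrac12\|\hat Y-Y\|_2^2\le kh^2 .
\]
Substituting the three bounds into \eqref{eq:s1} proves \eqref{eq:smooth}.

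Finally, $\val(W;C')+\ip H{Z'}\le\Phi(W+H)$ for every $H$. With \eqref{eq:smooth}, this gives $\Phi(W)-\val(W;C')\ge\ip H{Z'-Z}-\frac M2\|H\|_\op^2$. Maximizing over $H$ gives the second bound. \qed

\section{Proof of Theorem~\ref{thm:lower}(iii)}\label{app:lower}
As in Guzm\'an and Nemirovski \cite{gn}, the hard function is a locally smoothed maximum of many pieces. We use random offsets to limit what a query reveals, and one hidden piece to enforce sparsity and quadratic growth.

\emph{Parameters.} For a small absolute constant $c_1$, let
\begin{gather*}
m:=\lfloor c_1T_0\rfloor,\qquad m':=10m,\qquad r:=\min\{m',\lfloor\log_2\lfloor n/s\rfloor\rfloor\},\\
\varrho:=\tfrac18\sqrt{r/m'},\qquad\alpha:=\varrho/16,\qquad B:=\alpha s .
\end{gather*}
Up to absolute constants, $\varrho^2$ equals $\min\{1,\log(n/s)/m\}$. Also $\min\{1,\log(n/s)/T_0\}=T_0/\kappa'$. Hence $\varrho^2=\Omega(T_0/\kappa')$, which gives
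\begin{align}\label{eq:params}
\frac{m\log(m'+1)}{\varrho^2}=O(c_1\kappa),\qquad s\varrho^2=\Omega(C\log\kappa).
\end{align}
We fix $c_1$ first, and then take $C$ large; in particular $m\ge40$. Let $(a_j,b_j)$ be the points of a Poisson process on $\{\pm1\}^n\times[0,B]$ whose intensity is $m$ times the uniform probability measure. With probability at least $0.9$ there are at most $m'$ points. In that case, pad the $a_j$ to a uniformly random $m'\times n$ sign matrix.

\emph{A sparse point on which all $a_j$ are negative.}
Split the columns into $s$ blocks, each with at least $2^r$ columns. We claim that for every probability vector $p\in\reals^{m'}$, the expected minimum of $\ip p{\text{column}}$ over one block is at most $-\varrho$. This expectation is concave and symmetric in $p$, so it suffices to consider the uniform $p$.

Form $r$ disjoint groups of $g=\lfloor m'/r\rfloor$ rows. In any column, a group sum has expected absolute value at least $\sqrt{g/2}$, by Khintchine's inequality. Its sign, taken to be a fair coin if the sum is zero, is independent of its absolute value. With probability at least $1-1/e$, some column has all $r$ signs negative. Choose the first such column if there is one, and the first column otherwise. Its expected sum is at most $-(1-2/e)r\sqrt{g/2}\le-\varrho m'$, which proves the claim.

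Now choose one column from each block in turn. If $\Sigma$ is the sum of the columns chosen so far, take the minimizer for $p_j\propto e^{\varrho\Sigma_j/2}$. Since $e^z\le1+z+z^2$ for $|z|\le1$, each choice multiplies $\sum_je^{\varrho\Sigma_j/2}$ by at most $1-\varrho^2/4$ in conditional expectation. By Markov's inequality, the indicator $x^*$ of the chosen columns satisfies
\begin{align}\label{eq:margin}
\ip{a_j}{x^*}\le-s\varrho/4=-4B\quad\text{for all }j,
\end{align}
except with probability $m'e^{-s\varrho^2/8}$. This is at most $0.1$ by \eqref{eq:params}.

\emph{The function.}
Let $\omega:=B/m$ and $\vartheta:=1+1/\log(m'+1)$. For a vector $y$ with at most $m'+1$ entries, define
\[
\smax(y):=\max\big\{\ip py+\tfrac\omega2(1-\|p\|_\vartheta^2):\ p\text{ a probability vector}\big\}.
\]
This function is convex and nondecreasing, and lies between $\max y$ and $\max y+\omega/2$. Since $\frac12\|\cdot\|_\vartheta^2$ is $(\vartheta-1)$-strongly convex w.r.t.\ $\|\cdot\|_\vartheta$, the function $\smax$ is $e^2\log(m'+1)/\omega$-smooth w.r.t.\ $\|\cdot\|_\infty$. The partial derivatives of $\frac12\|p\|_\vartheta^2$ lie in $[0,1]$. By the optimality conditions, the maximizer therefore vanishes on all entries that are more than $\omega$ below $\max y$. Deleting such entries changes neither the value nor the other partial derivatives.

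Let $H(x):=\sum_i\max_{0\le z\le1}(-zx_i-z^2/2)$. Each summand is convex, nonnegative, $1$-Lipschitz and $1$-smooth. It vanishes for $x_i\ge0$ and is at least $-x_i-\frac12$. Define
\begin{gather*}
y_0(x):=-\alpha\ip{x^*}x-B,\qquad y_j(x):=\ip{a_j}x+b_j+\alpha H(x),\\
f(x):=\tfrac\alpha2\|x\|_2^2+\smax\big(y_0(x),y_1(x),\dots\big),
\end{gather*}
where $j\ge1$ ranges over the Poisson points. The function $f$ is convex. Each $\nabla y_j$ is $\alpha$-Lipschitz and has $\ell_\infty$ norm at most $2$, so $\beta=2\alpha+4e^2\log(m'+1)/\omega$ is valid. By \eqref{eq:params}, $\beta s/\alpha\le2s+O(c_1\kappa)\le\kappa$.

At $x^*$ we have $y_0=-2B$, while $y_j\le-3B$ for $j\ge1$ by \eqref{eq:margin}. Hence $f(x^*)=-\frac32B$. For every $x$,
\[
f(x)\ge\tfrac\alpha2\|x\|_2^2+y_0(x)=f(x^*)+\tfrac\alpha2\|x-x^*\|_2^2 .
\]
So $f$ is an instance with probability at least $0.8$. Also $f(0)\le\frac32B$.

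Call $\ip ax+b$ the \emph{score} of $(a,b)$ at $x$. If some Poisson point has a nonnegative score at $x$, then $f(x)\ge0$, and the query $x$ does not succeed. In that case $y_0$ can also be deleted, because $y_0(x)\le\alpha H(x)-B/2$.

\emph{Queries reveal little.}
Fix the method's random seed. We simulate the oracle while maintaining an unexplored region $U$, initially all of $\{\pm1\}^n\times[0,B]$. At a query $x$, let $z$ be the maximum of $0$ and the scores of the Poisson points in $U$. Remove from $U$ everything with score at least $z-\omega$, and reveal the points there. Answer using only the $y_j$ of the points revealed so far, or arbitrarily if there are none.

Given the history, the points in $U$ still form a Poisson process. The part of $U$ with score above $z$ thus has expected uniform measure at most $1/m$. Since $b$ is uniform, the scores in $[z-\omega,z]$ have measure at most $\omega/B=1/m$. After $T\le m/40$ queries, the removed measure is therefore less than $\frac12$ with probability at least $0.9$.

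For every $x$, the pairs with nonnegative score have measure at least $\frac12$. So on this event, $z>0$ at every query. All unrevealed pieces and $y_0$ can then be deleted, the simulated answers are those of $f$, and no query succeeds. Thus, with probability at least $0.7$, $f$ is an instance and the method fails on it. This contradicts the hypothesis, so $T>m/40$. \qed

\end{document}
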